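\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Square functions and differential subordination]
{A short proof of the square function inequalities for
noncommutative differentially subordinate martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y$ be weakly differentially subordinate to a self-adjoint
noncommutative martingale $x$. Jiao, Randrianantoanina, Wu and Zhou showed
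that $dy$ splits into diagonal, column and row parts whose weak-$L_1$ norms,
conditioned in the last two cases, are bounded by a multiple of $\|x\|_1$. We
give a short, self-contained proof. It rests on a new symmetric decomposition
$dy=\eta+\zeta+\zeta^*$, which is estimated by Pythagoras' theorem. We also
recover the companion inequality for square functions and the strong type
estimates for $1<p<2$. Finally, we show that the three parts cannot in general
be martingale difference sequences.
\end{abstract}

\maketitle

\section{Introduction}

Square function inequalities are among the main links between martingale
theory and analysis. Their noncommutative forms go back to Pisier and Xu
\cite{PX} and, for conditioned square functions, to Junge and Xu \cite{JX}.
The weak-type $(1,1)$ endpoints are due to Randrianantoanina \cite{R05,R07}.
In the classical theory, such bounds pass immediately from a martingale $f$ to
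any martingale $g$ that is differentially subordinate to it in the sense of
Burkholder \cite{Bu}, because $|dg_n|\le|df_n|$ pointwise. For operators and
$p<2$, the martingale must first be decomposed, and a decomposition of the
dominating martingale does not obviously give one of the dominated martingale.

Jiao, Os\c ekowski and Wu \cite{JOW} introduced weak differential
subordination as the appropriate relation in this range. The main theorem of
Jiao, Randrianantoanina, Wu and Zhou \cite[Theorem~4.1]{JRWZ} says that if $y$
is weakly differentially subordinate to a self-adjoint $L_2$-martingale $x$,
then $dy=\eta+\zeta+\xi$ for adapted sequences satisfying
\begin{equation}\label{main}
\|\eta\|_{L_{1,\infty}(\M\overline\otimes\ell_\infty)}
+\Big\|\Big(\sum_n\E_{n-1}|\zeta_n|^2\Big)^{\frac12}\Big\|_{1,\infty}
+\Big\|\Big(\sum_n\E_{n-1}|\xi_n^*|^2\Big)^{\frac12}\Big\|_{1,\infty}
\le K\|x\|_1 .
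\end{equation}
Their proof, the only one we know, is modelled on the case $y=x$ in
\cite{R07}. It expands $dy_n=\sum_{i,j}p_{i,n}\,dy_n\,p_{j,n-1}$ in two
noncommuting resolutions of the identity. The column and row parts then need
separate computations. The diagonal part is factored as a product of three
operators and estimated through the left and right supports of
$p_{i,n}-p_{i,n-1}p_{i,n}$. Subordination has to be brought into each of the
three estimates.

We use a different decomposition, which makes these steps unnecessary. Let
$e_{k,n}$ be the projection that plays the role of the event
$\{\max_{m\le n}|x_m|\le2^k\}$. Cut $dy_n$ into the layers
\[
z_k=e_{k,n}\,dy_n\,e_{k,n}-e_{k-1,n}\,dy_n\,e_{k-1,n},
\]
which are orthogonal in $L_2$, and move the corner
$e_{k-1,n-1}z_ke_{k-1,n-1}$ of each layer to the diagonal part. The corners
have small support. What is left of the layers is still orthogonal and is now
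localized by predictable projections. One application of Pythagoras' theorem
therefore serves all three parts (Lemma~\ref{davis}). The row part is the
adjoint of the column part, and subordination is used once, before anything
is decomposed. This proves \eqref{main} with $K=26$, without quoting any
martingale inequality.

Several ingredients are borrowed. The stopping projections are Cuculescu's
\cite{Cu}. Their meets $e_{k,n}$, the basic $L_2$-estimate, the use of
triangular truncation, and the counting of supports by means of
$e_{k,n-1}-e_{k,n}$ come from \cite{R05,R07}. Parcet \cite{Pa} observed that
the decomposition in \cite{R07} is an indirect form of that of Davis
\cite{Da}. Subtracting approximations at consecutive levels is familiar from
atomic decompositions; see \cite{JOWZ} for a recent noncommutative use. Our
contribution to the proof is Lemma~\ref{davis} and the reduction of
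\eqref{main} to it.

Section~2 fixes notation and Section~3 contains the two steps of the argument.
In Section~4 we deduce \eqref{main}, and then the square function and strong
type inequalities of \cite{JRWZ}. Section~5 answers a question on \eqref{main}
raised in \cite{R07,Pa,JRWZ}. A reader interested only in \eqref{main} can
stop after the proof of Theorem~\ref{thm-main}.

\section{Preliminaries}

\subsection{Noncommutative spaces}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$,
and let $L_0(\M)$ be the $*$-algebra of measurable operators. For
$a\in L_0(\M)$ and $\lambda>0$, put
\[
\nu_\lambda(a)=\tau\big(\chi_{(\lambda,\infty)}(|a|)\big),\qquad
\|a\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\nu_\lambda(a).
\]
For a sequence $\eta$, put
$\|\eta\|_{L_{1,\infty}(\M\overline\otimes\ell_\infty)}
=\sup_{\lambda>0}\lambda\sum_n\nu_\lambda(\eta_n)$.
See \cite{FK} for background. We use freely that
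$\nu_\lambda(a^*)=\nu_\lambda(a)\le\lambda^{-2}\|a\|_2^2$, that
$\tau(\bigvee_i e_i)\le\sum_i\tau(e_i)$ for projections, and that
$a^*a\le b^*b$ implies $a=vb$ for a contraction $v\in\M$. The following forms
of Chebyshev's inequality are standard.

\begin{lemma}\label{cheb}
For $a\in L_2(\M)$, a projection $e\in\M$ and $\lambda>0$,
\[
\nu_\lambda(a)\le\tau(\one-e)+\lambda^{-2}\|ae\|_2^2,\qquad
\nu_\lambda(a)\le2\tau(\one-e)+\lambda^{-2}\|eae\|_2^2 .
\]
\end{lemma}

\begin{proof}
The projections $\chi_{(\lambda,\infty)}(|a|)$, $e$ and
$\chi_{[0,\lambda]}(|ae|)$ have zero meet, so
$\nu_\lambda(a)\le\tau(\one-e)+\nu_\lambda(ae)$. This gives the first
inequality. For the second, apply the first to $(ae)^*$.
\end{proof}

A \emph{chain} is an increasing sequence $(e_k)_{k\ge0}$ of projections with
supremum $\one$; we set $e_{-1}=0$. The maps $a\mapsto e_kae_k$ are then
orthogonal projections on the Hilbert space $L_2(\M)$, increasing to the
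identity. With $p_k=e_k-e_{k-1}$, the \emph{triangular truncation} along the
chain is
\[
\T a=\sum_{i<j}p_iap_j+\frac12\sum_jp_jap_j,\qquad a\in L_2(\M).
\]
The blocks $p_iap_j$ are orthogonal in $L_2(\M)$. Comparing blocks gives, for
self-adjoint $a$,
\begin{equation}\label{tri}
a=\T a+(\T a)^*,\qquad \|\T a\|_2^2\le\tfrac12\|a\|_2^2,\qquad
(\T a)e_k=\T(e_kae_k).
\end{equation}

\subsection{Noncommutative martingales}
Fix an increasing sequence $(\M_n)_{n\ge1}$ of von Neumann subalgebras with
trace preserving conditional expectations $\E_n$, and put $\M_0=\M_1$,
$\E_0=\E_1$. For a martingale $x=(x_n)_{n\ge1}$, write $dx_n=x_n-x_{n-1}$ with
$x_0=0$, and $\|x\|_p=\sup_n\|x_n\|_p$. It is an $L_2$-martingale if every
$x_n$ lies in $L_2(\M)$. For a sequence $a$ and a martingale $x$ in $L_2(\M)$,
set
\[
\sigma_{c,N}(a)=\Big(\sum_{n\le N}\E_{n-1}|a_n|^2\Big)^{1/2},\qquad
S_{c,N}(x)=\Big(\sum_{n\le N}|dx_n|^2\Big)^{1/2}.
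\]
Their limits as $N\to\infty$ are $\sigma_c(a)$ and $S_c(x)$. The row versions
are $\sigma_r(a)=\sigma_c(a^*)$ and $S_r(x)=S_c(x^*)$. Since $\tau$ is finite,
an increasing sequence of positive operators that is bounded in measure
converges in measure, and $\nu_\lambda$ is lower semicontinuous for this
convergence. It is thus enough to prove estimates that are uniform in $N$.

\begin{definition}[\cite{JOW}]
A self-adjoint martingale $y$ is \emph{weakly differentially subordinate} to a
self-adjoint martingale $x$ if
\begin{equation}\label{sub}
(R\,dy_nR)^2\le(R\,dx_nR)^2
\end{equation}
for all $n\ge1$ and all projections $R\in\M_{n-1}$.
\end{definition}

In Sections~3 and~4, $x$ is a self-adjoint $L_2$-martingale and $y$ is weakly
differentially subordinate to $x$. Taking $R=\one$ shows that $y$ is an
$L_2$-martingale. We assume $0<\|x\|_1<\infty$, the other cases being trivial.

\section{A Davis type decomposition and differential subordination}

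The first step concerns a single level $\lambda$. It is essentially known; see
\cite[Lemma~3.7]{R07}, \cite[Lemma~4.3]{JOW} and \cite[Theorem~3.1]{JRWZ}. We
include a full proof.

\begin{proposition}\label{level}
For each $\lambda>0$ there are projections $\one=q_0\ge q_1\ge\cdots$ with
$q_n\in\M_n$, and self-adjoint $\alpha_n,\beta_n\in L_2(\M)$, such that
\begin{gather*}
q_{n-1}\,dy_n\,q_{n-1}=\alpha_n+\beta_n,\qquad q_n\beta_nq_n=0,\\
\sup_n\lambda\tau(\one-q_n)\le\|x\|_1,\qquad
\sum_n\|\alpha_n\|_2^2\le2\lambda\|x\|_1,\qquad
\sum_n\|\beta_n\|_1\le\|x\|_1 .
\end{gather*}
\end{proposition}

\begin{proof}
Define Cuculescu's projections recursively by
$\pi_n=\chi_{(\lambda,\infty)}(|q_{n-1}x_nq_{n-1}|)$ and $q_n=q_{n-1}-\pi_n$.
Put $a_n=q_nx_nq_n$ and $b_n=\pi_nx_n\pi_n$. By the spectral theorem,
\[
q_{n-1}x_nq_{n-1}=a_n+b_n,\qquad\|a_n\|_\infty\le\lambda,\qquad
\lambda\tau(\pi_n)\le\|b_n\|_1 .
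\]
We have $b_n=\E_n(\pi_nx_N\pi_n)$ for $n\le N$. Also
$\|ex_Ne\|_1\le\tau(e|x_N|)$ for every projection $e$, as one sees by writing
$x_N=x_N^+-x_N^-$. Since $q_N+\sum_{n\le N}\pi_n=\one$,
\begin{equation}\label{mass}
\|a_N\|_1+\sum_{n\le N}\|b_n\|_1\le\|x\|_1 .
\end{equation}
In particular $\lambda\tau(\one-q_N)\le\|x\|_1$.

With $g_n=a_n-a_{n-1}$ we have $q_{n-1}dx_nq_{n-1}=g_n+b_n$. This operator is
orthogonal to $a_{n-1}$, by the martingale property if $n\ge2$ and because
$a_0=0$ if $n=1$. Expanding $\|a_{n-1}+g_n\|_2^2$ therefore gives
$\|g_n\|_2^2=\|a_n\|_2^2-\|a_{n-1}\|_2^2+2\tau(a_{n-1}b_n)$. Summing, and using
$\|a_N\|_2^2\le\lambda\|a_N\|_1$ and \eqref{mass}, we get
\begin{equation}\label{energy}
\sum_{n\le N}\|g_n\|_2^2\le\|a_N\|_2^2+2\lambda\sum_{n\le N}\|b_n\|_1
\le2\lambda\|x\|_1 .
\end{equation}
By \eqref{sub}, $q_{n-1}dy_nq_{n-1}=v_n(g_n+b_n)$ for a contraction $v_n$.
Since $b_nq_n=0$, we may take $\alpha_n=\re(v_ng_n)$ and
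$\beta_n=\re(v_nb_n)$.
\end{proof}

The second step involves no martingale. In the application, $(e_k)$ is a chain
at time $n$ and $(f_k)$ a chain at time $n-1$, so the lemma turns an adapted
$L_2$-bound into a predictable one.

\begin{lemma}\label{davis}
Let $(e_k)$ and $(f_k)$ be chains with $e_k\le f_k$ for all $k$. Every
self-adjoint $d\in L_2(\M)$ is a sum $d=\eta+w$ of self-adjoint elements of
$L_2(\M)$ such that, for all $k\ge0$ and $\lambda>0$,
\begin{enumerate}[{\rm(i)}]
\item $\|f_kwf_k\|_2\le\|e_kde_k\|_2$;
\item $\nu_\lambda(\eta)\le2\sum_{j\ge k}\tau(f_j-e_j)
+4\lambda^{-2}\|e_kde_k\|_2^2$.
\end{enumerate}
For $k=0$, the last term in {\rm(ii)} can be omitted.
\end{lemma}

\begin{proof}
Write $P_ja=e_jae_j$ and $Q_ja=f_jaf_j$. For $j\ge0$, set
\[
z_j=(P_j-P_{j-1})d,\qquad w_j=(Q_j-Q_{j-1})z_j=z_j-f_{j-1}z_jf_{j-1};
\]
the last equality holds because $e_j\le f_j$. The $z_j$ are pairwise
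orthogonal with sum $d$. The $w_j$ are also pairwise orthogonal, and
$\|w_j\|_2\le\|z_j\|_2$. Hence $w=\sum_jw_j$ converges in $L_2(\M)$ and
\[
\|Q_kw\|_2^2=\sum_{j\le k}\|w_j\|_2^2\le\sum_{j\le k}\|z_j\|_2^2
=\|P_kd\|_2^2 .
\]
This is (i). For $\eta=d-w$ we have
\[
\eta=(P_kd-Q_kw)+\sum_{j\ge k}f_jz_{j+1}f_j .
\]
Let $r=\one-\bigvee_{j\ge k}(f_j-e_j)$. For $j\ge k$ we have $f_jr=e_jr$ and
$e_jz_{j+1}e_j=0$. Consequently $r\eta r=r(P_kd-Q_kw)r$. By (i), this has
$L_2$-norm at most $2\|P_kd\|_2$, and it vanishes for $k=0$ since $w_0=z_0$.
The second inequality of Lemma~\ref{cheb}, with $e=r$, gives (ii).
\end{proof}

\section{Differential subordination and square functions}

By homogeneity, let $\|x\|_1=1$. For $k\ge0$, let $q_n^{(k)}$,
$\alpha_n^{(k)}$, $\beta_n^{(k)}$ be given by Proposition~\ref{level} with
$\lambda=2^k$, and put $e_{k,n}=\bigwedge_{j\ge k}q_n^{(j)}$. These projections
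increase with $k$ and decrease with $n$. The proposition gives
\begin{equation}\label{data}
\begin{gathered}
\eps_k:=\sup_n\tau(\one-e_{k,n})\le2^{1-k},\\
A_k:=\sum_n\|\alpha_n^{(k)}\|_2^2\le2^{k+1},\qquad
B_k:=\sum_n\|\beta_n^{(k)}\|_1\le1 .
\end{gathered}
\end{equation}
In particular $(e_{k,n})_{k\ge0}$ is a chain in $\M_n$. Let $\T_n$ be the
triangular truncation along it.

\subsection{Weak-type $(1,1)$ inequalities}
We begin with \cite[Theorem~4.1]{JRWZ}.

\begin{theorem}\label{thm-main}
Let $y$ be weakly differentially subordinate to a self-adjoint
$L_2$-martingale $x$. Then $dy=\eta+\zeta+\xi$, where $\eta,\zeta,\xi$ are
adapted sequences in $L_2(\M)$ and
\[
\|\eta\|_{L_{1,\infty}(\M\overline\otimes\ell_\infty)}
+\|\sigma_c(\zeta)\|_{1,\infty}+\|\sigma_r(\xi)\|_{1,\infty}\le26\|x\|_1 .
\]
Moreover, one can take $\eta=\eta^*$ and $\xi=\zeta^*$.
\end{theorem}

\begin{proof}
For each $n\ge1$, apply Lemma~\ref{davis} in $\M_n$ to $d=dy_n$, with
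$e_k=e_{k,n}$ and $f_k=e_{k,n-1}$. This gives $dy_n=\eta_n+w_n$. Put
$\zeta_n=\T_{n-1}w_n$, so that $dy_n=\eta_n+\zeta_n+\zeta_n^*$.

Fix $k\ge0$. Since $e_{k,n}dy_ne_{k,n}=e_{k,n}\alpha_n^{(k)}e_{k,n}$, we have
$\sum_n\|e_{k,n}dy_ne_{k,n}\|_2^2\le A_k$. For $n\le N$ we have
$e_{k,N}\le e_{k,n-1}\in\M_{n-1}$. Hence, by \eqref{tri} and
Lemma~\ref{davis}(i),
\begin{align*}
\|\sigma_{c,N}(\zeta)e_{k,N}\|_2^2
&\le\sum_{n\le N}\tau\big(e_{k,n-1}\E_{n-1}|\zeta_n|^2\big)
=\sum_{n\le N}\|\zeta_ne_{k,n-1}\|_2^2\\
&\le\frac12\sum_{n\le N}\|e_{k,n-1}w_ne_{k,n-1}\|_2^2\le\frac{A_k}2 .
\end{align*}
Lemma~\ref{cheb} now gives
\begin{equation}\label{col}
\nu_\lambda(\sigma_{c,N}(\zeta))\le\eps_k+\tfrac12\lambda^{-2}A_k .
\end{equation}
Next, sum Lemma~\ref{davis}(ii) over $n$. As
$\sum_n\tau(e_{j,n-1}-e_{j,n})=\eps_j$, we get
\begin{equation}\label{diag}
\sum_n\nu_\lambda(\eta_n)\le2\sum_{j\ge k}\eps_j+4\lambda^{-2}A_k ,
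\end{equation}
without the last term when $k=0$.

If $\lambda>1$, choose $k$ with $t=2^{-k}\lambda\in(\frac12,1]$. By
\eqref{data},
\[
\lambda\,\nu_\lambda(\sigma_{c,N}(\zeta))\le2t+\frac1t\le3,\qquad
\lambda\sum_n\nu_\lambda(\eta_n)\le8t+\frac8t\le20 .
\]
If $\lambda\le1$, the first quantity is at most $\tau(\one)=1$, and the second
is at most $8$ by \eqref{diag} with $k=0$. Since
$\sigma_r(\zeta^*)=\sigma_c(\zeta)$, the total is at most $20+3+3$.
\end{proof}

We turn to the companion result \cite[Theorem~4.5]{JRWZ}.

\begin{theorem}\label{thm-S}
Under the hypotheses of Theorem~\ref{thm-main}, $y=y^c+y^r$ for two
$L_2$-martingales with
\[
\|S_c(y^c)\|_{1,\infty}+\|S_r(y^r)\|_{1,\infty}\le26\|x\|_1 .
\]
\end{theorem}

Here we keep the decomposition of \cite{R05,JRWZ}, in symmetric form. Gundy's
decomposition and the estimate for sequences of truncations used in
\cite{JRWZ} are replaced by Proposition~\ref{level} and the following form of
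the weak-type inequality for a single truncation. Its proof is a version of
Helson's argument for conjugate functions, which was adapted to operators in
\cite{R96}.

\begin{lemma}\label{weaktri}
Let $\T$ be the truncation along a chain $(e_k)$, and let $b\in L_2(\M)$ be
positive with $b=e_kbe_k$ for some $k$. Put $c=\T b$ and
$r=\chi_{[0,\lambda]}(|c|)$, where $\lambda>0$. Then
\[
\tau(\one-r)+\lambda^{-2}\|cr\|_2^2\le2\lambda^{-1}\tau(b).
\]
\end{lemma}

\begin{proof}
We may take $\lambda=1$. Relative to $p_0,\dots,p_k,\one-e_k$, the operator $c$
is a finite upper triangular matrix with diagonal
$\delta=\frac12\sum_jp_jbp_j\ge0$. So $\one+c$ is invertible in $L_0(\M)$, and
$u=c(\one+c)^{-1}$ is upper triangular with diagonal
$\delta(\one+\delta)^{-1}$. The identity
\[
(\one+c)^*(u+u^*-2u^*u)(\one+c)=c+c^*=b
\]
shows that $u^*u\le\re u$. Thus $|2u-\one|^2\le\one$, so $u$ is bounded, and
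$\|u\|_2^2\le\re\tau(u)\le\tau(\delta)=\frac12\tau(b)$. On the other hand,
$|\one+c|^2\le2(\one+|c|^2)$ gives
\[
uu^*=c\,|\one+c|^{-2}c^*\ge\tfrac12\,c(\one+|c|^2)^{-1}c^* .
\]
Hence $\tau\big(|c|^2(\one+|c|^2)^{-1}\big)\le\tau(b)$. The lemma follows from
$\min(s^2,1)\le2s^2/(1+s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-S}]
Put $dy_n^c=\T_{n-1}dy_n$ and $y^r=(y^c)^*$. These are martingales, since the
chain defining $\T_{n-1}$ lies in $\M_{n-1}$, and $y=y^c+y^r$ by \eqref{tri}.
Fix $k$, $N$ and $\lambda$. Let $h_n$, $c_n^+$, $c_n^-$ be the images under
$a\mapsto\T_{n-1}(e_{k,n-1}ae_{k,n-1})$ of $\alpha_n^{(k)}$ and of the positive
and negative parts of $\beta_n^{(k)}$. By \eqref{tri},
\[
dy_n^c\,e_{k,n-1}=h_n+c_n^+-c_n^-,\qquad\sum_n\|h_n\|_2^2\le\tfrac12A_k .
\]
Let $r_n^\pm=\chi_{[0,\lambda]}(|c_n^\pm|)$ and
$r=e_{k,N}\wedge\bigwedge_{n\le N}(r_n^+\wedge r_n^-)$. Then
\begin{gather*}
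\tau(\one-r)\le\eps_k+\sum_{n,\pm}\tau(\one-r_n^\pm),\\
\|S_{c,N}(y^c)r\|_2^2=\sum_{n\le N}\|dy_n^c\,r\|_2^2
\le\tfrac32A_k+3\sum_{n,\pm}\|c_n^\pm r_n^\pm\|_2^2 .
\end{gather*}
Lemmas~\ref{cheb} and~\ref{weaktri} give
\begin{equation}\label{square}
\nu_\lambda(S_{c,N}(y^c))\le\eps_k+\tfrac32\lambda^{-2}A_k+6\lambda^{-1}B_k .
\end{equation}
For $\lambda>1$ and $t=2^{-k}\lambda\in(\frac12,1]$, this yields
$\lambda\,\nu_\lambda(S_{c,N}(y^c))\le2t+3/t+6\le13$. The case $\lambda\le1$ is
trivial, and $S_r(y^r)=S_c(y^c)$.
\end{proof}

\subsection{Strong type $(p,p)$ inequalities}
The same decompositions work for all $1<p<2$.

\begin{theorem}\label{thm-p}
There is an absolute constant $C$ such that, for $1<p<2$, the sequences
$\eta,\zeta$ and the martingale $y^c$ constructed above satisfy
\[
\sum_n\|\eta_n\|_p^p+\|\sigma_c(\zeta)\|_p^p+\|S_c(y^c)\|_p^p
\le\frac{C}{(p-1)(2-p)}\|x\|_p^p .
\]
\end{theorem}

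\begin{proof}
Let $H(s)=s^2$ for $|s|\le1$ and $H(s)=2|s|-1$ otherwise. This function is
convex. By Jensen's trace inequality, $\tau(H(\E a))\le\tau(H(a))$ for
self-adjoint $a\in L_1(\M)$ and every trace preserving conditional expectation
$\E$. In particular $\tau(H(2^{-k}x_N))$ increases with $N$; call its limit
$m_k$.

Return to the proof of Proposition~\ref{level}, with $\lambda=2^k$. The
conditional expectation $a\mapsto q_Naq_N+\sum_{n\le N}\pi_n\E_n(a)\pi_n$ sends
$x_N$ to the block diagonal operator $a_N+\sum_{n\le N}b_n$. Since
$H(s)\ge|s|$ for $|s|\ge1$,
\[
\lambda^{-2}\|a_N\|_2^2+\lambda^{-1}\sum_{n\le N}\|b_n\|_1\le m_k .
\]
Together with $\lambda\tau(\pi_n)\le\|b_n\|_1$ and the first inequality in
\eqref{energy}, this gives
\[
\eps_k\le\sum_{j\ge k}m_j,\qquad A_k\le2\cdot4^km_k,\qquad B_k\le2^km_k .
\]
Let $F(\lambda)$ be the left side of any one of \eqref{col}, \eqref{diag},
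\eqref{square}. Then $F\le8$ and $F(2^k)\le10\sum_{j\ge k}(j-k+1)m_j$, so
\[
\int_0^\infty p\lambda^{p-1}F(\lambda)\,d\lambda
\le8+3\sum_{k\ge0}2^{kp}F(2^k)\le8+120\sum_{j\ge0}2^{jp}m_j .
\]
Splitting at $2^j=|s|$ and summing two geometric series gives
\[
\sum_{j\ge0}2^{jp}H(2^{-j}s)
\le\Big(\frac2{1-2^{1-p}}+\frac1{1-2^{p-2}}\Big)|s|^p .
\]
Apply this to $x_N$, take traces and let $N\to\infty$. The additive constant
$8$ is absorbed because $1=\|x\|_1\le\|x\|_p$.
\end{proof}

For $n\ge2$, subtract from $\eta_n$, $\zeta_n$, $\zeta_n^*$ their images under
$\E_{n-1}$. This splits $y$ into three martingales, at most doubles
$\|\eta_n\|_p$, and does not increase $\E_{n-1}|\zeta_n|^2$. We thus recover
the inequalities of \cite[Theorems~4.8 and~4.10]{JRWZ}, with different
numerical constants of the same order $O((p-1)^{-1})$ as $p\to1$.

\section{Concluding remarks}

It is asked in \cite[Remark~3.9(ii)]{R07} and \cite[Section~4.3]{JRWZ} whether
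the sequences in \eqref{main} can be taken to be martingale differences. In
the commutative case, Parcet \cite[Theorem~B]{Pa} obtained such a
decomposition for regular filtrations and asked whether regularity is needed.
The following example shows that no absolute constant is possible, even when
$\M$ is commutative and $y=x$. In that case the column and row parts can be
merged, so it suffices to consider two summands.

\begin{proposition}
For every integer $m\ge2$ there is a nonnegative martingale $x$ on a finite
filtered probability space, with $\|x\|_1=1$, such that every decomposition
$x=u+v$ into martingales satisfies
\[
\|du\|_{L_{1,\infty}(\M\overline\otimes\ell_\infty)}
+\|\sigma_c(dv)\|_{1,\infty}\ge\sqrt m/16 .
\]
\end{proposition}

\begin{proof}
Let $x_1=1$, and divide the subsequent times into consecutive blocks
$I_0,\dots,I_{m-1}$ with $|I_k|=m^k$. During $I_k$, from a value
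$i\in\{1,\dots,m^k\}$ the process jumps to $m^{k+1}$ with probability
$(m^{k+1}-i+1)^{-1}$, and otherwise moves to $i-1$. At $0$ and at $m^{k+1}$ it
stays put. This defines a martingale for its natural filtration, and a step
from $i$ has conditional variance $m^{k+1}-i\ge m^{k+1}/2$.

The process enters $I_k$ with value $0$ or $m^k$, the latter with probability
$m^{-k}$. So the event $G_k$ that it falls from $m^k$ to $0$ during $I_k$ has
probability $m^{-k}-m^{-k-1}\ge m^{-k}/2$. On $G_k$ we have $dx_n=-1$ for all
$n\in I_k$.

Each atom has at most two successors, and they are distinguished by $dx_n$.
Hence, for $n\ge2$, $du_n=\theta_ndx_n$ and $dv_n=(1-\theta_n)dx_n$ with
$\theta$ predictable. Let $G_k'$ be the part of $G_k$ where
$|\theta_n|\ge\frac12$ for at least half of the $n\in I_k$. On
$G_k\setminus G_k'$,
\[
\sigma_c(dv)^2\ge\frac{m^k}2\cdot\frac14\cdot\frac{m^{k+1}}2
=\frac{m^{2k+1}}{16}.
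\]
If $\PP(G_k\setminus G_k')\ge m^{-k}/4$ for some $k$, it follows that
$\|\sigma_c(dv)\|_{1,\infty}\ge\sqrt m/16$. Otherwise $\PP(G_k')\ge m^{-k}/4$
for every $k$, and
\[
\|du\|_{L_{1,\infty}(\M\overline\otimes\ell_\infty)}
\ge\frac12\sum_n\PP\big(|du_n|\ge\tfrac12\big)
\ge\frac12\sum_{k=0}^{m-1}\frac{m^k}2\cdot\frac{m^{-k}}4=\frac m{16}.
\qedhere
\]
\end{proof}

\end{document}
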